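\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\YY}{\bar{\bar{\mathbb{Y}}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\begin{center}
{\Large\bf Traces on diagram algebras of easy groups:\\[2pt]
A short proof by shifting time}
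\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of Wahl's theorems that the Thoma simplex is
the minimal boundary of the four principal graphs attached to the easy groups,
and of the branching graph of the rook-Brauer algebras. The main step is that
pascalizing a branching graph of unbounded degree creates no new central
measures. This follows from two one-line inequalities and the classical device
of comparing an extremal harmonic function with its time shift. Neither the
ergodic method nor any asymptotics of dimensions is needed. The same argument
proves Wahl's conjecture on the traces of the hyperoctahedral diagram algebras.
\end{abstract}

\section{Introduction}

The extremal traces on an inductive limit of finite-dimensional semisimple
algebras are parametrized by the \emph{minimal boundary} of its branching graph.
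For the group algebras $\C[S_k]$, this graph is the Young graph $\Y$ and its
boundary is the \emph{Thoma simplex} $T$ \cite{Th64}. This article concerns four
larger towers $A_{(\cX,\delta)}(k)$, $k\geq 0$, which come from the easy groups
of Banica and Speicher \cite{BS09}. Each is spanned by set partitions of $k$
upper and $k$ lower points:
\begin{itemize}
\item for $\cX=\cS$, all partitions (the \emph{partition algebras});
\item for $\cX=\cO$, those with blocks of size two (the \emph{Brauer algebras});
\item for $\cX=\cB$, those with blocks of size at most two (the
\emph{rook-Brauer algebras});
\item for $\cX=\cH$, those with blocks of even size (the \emph{hyperoctahedral}
case).
\end{itemize}
Diagrams are multiplied by stacking, and each closed component is replaced by
the scalar $\delta$. Throughout, $\delta$ is generic, meaning that all algebras
of the tower are semisimple. In each case, the paths of the branching graph are
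the walks on a smaller graph $\Gamma$. One calls $\Gamma$ the \emph{principal
graph}, and the branching graph its \emph{pascalization} $\cP(\Gamma)$. We prove
the following two theorems.

\begin{letterthm}\label{thm.A}
For each of $\cX=\cS,\cO,\cB,\cH$, the principal graph of the tower
$(A_{(\cX,\delta)}(k))_{k\geq0}$ has minimal boundary homeomorphic to $T$. This
includes the coupled Young graph, which is the case $\cX=\cH$.
\end{letterthm}

\begin{letterthm}\label{thm.B}
For each of $\cX=\cS,\cO,\cB,\cH$, every central measure on the branching graph
of $(A_{(\cX,\delta)}(k))_{k\geq0}$ is supported on the principal graph. The
minimal boundary of the branching graph is therefore homeomorphic to $T$.
\end{letterthm}

Theorem \ref{thm.A} and the case $\cX=\cB$ of Theorem \ref{thm.B} are the main
results of Wahl \cite{Wa22}. For $\cX=\cO$, Theorem \ref{thm.A} is Thoma's
theorem, and the other statements for $\cX=\cS,\cO$ are due to Vershik and
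Nikitin \cite{VN06}. The case $\cX=\cH$ of Theorem \ref{thm.B} is
\cite[Conjecture 5.7]{Wa22}, and we know of no earlier proof of it.

The proofs in \cite{VN06} and \cite{Wa22}, which are the only ones known to us,
rest on the Vershik--Kerov ergodic method. It reduces Theorem \ref{thm.B} to the
uniform decay of certain ratios of path counts. One then factors the path counts
through a recursively defined array of integers, locates the largest ratio by
monotonicity arguments, and shows that the array grows superexponentially. For
$\cX=\cH$, the required monotonicity was left open in \cite{Wa22}. Wahl's
treatment of the coupled Young graph also depends on the ergodic method and on
the estimates of \cite{VN06}. We replace all of these steps by one statement.

\begin{letterthm}\label{thm.C}
If the vertex degrees of a branching graph $\Gamma$ are unbounded, then every
central measure on $\cP(\Gamma)$ is supported on $\Gamma$.
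\end{letterthm}

Its proof, in Section \ref{sec.shift}, takes about a dozen lines. The hypothesis
holds in our examples because a Young diagram can have arbitrarily many corners.
In Section \ref{sec.four} we deduce Theorems \ref{thm.A} and \ref{thm.B}, and we
conclude that all traces on the four limit algebras come from $\C[S_\infty]$.
Like \cite{Wa22}, we take as given the branching rules of the algebras, which
say what the graphs are, and Thoma's theorem, which we use only to identify the
boundary of $\Y$ with $T$. No result on boundaries from \cite{VN06} or
\cite{Wa22} is used. Wahl's numerical inequalities \cite[Conjecture 5.9]{Wa22}
are bypassed, not proved.

The device behind Theorem \ref{thm.C} is not new. An extremal harmonic function
that dominates one of its translates is proportional to that translate, as is
familiar from the theorem of Choquet and Deny \cite{CD60}. The closest instance
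we know is the homogeneity lemma of Vershik and Malyutin \cite[Lemma 3.2]{VM18},
which applies this to time shifts of central measures for walks on Cayley
graphs; see also Molchanov \cite{Mo67}. The shift by two levels and
back-and-forth steps both occur, as counting tools, in
\cite[Lemma 2.2 and Theorem 2.10]{VN06}. The idea of comparing the coupled Young
graph with $\cP(\Y)$ is Wahl's \cite[Section 5.1]{Wa22}. Our contribution is to
bring the extremality argument to pascalized graphs and to observe that a
nonzero proportionality constant bounds all degrees.

In Appendix \ref{app}, which the main proofs do not use, we show that the
hypothesis of Theorem \ref{thm.C} is also necessary.

\section{Preliminaries on branching graphs}

\subsection{Central measures and the minimal boundary}

A \emph{branching graph} $\Gamma$ has finite levels
$\Gamma_0=\{\emptyset\},\Gamma_1,\Gamma_2,\dots$, and each of its edges
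$v\nearrow w$ leads from one level to the next. Every vertex has a successor,
and every vertex except the root $\emptyset$ has a predecessor. Our graphs have
no multiple edges. We write $|v|$ for the level of $v$, and $v\sim w$ if
$v\nearrow w$ or $w\nearrow v$. The \emph{degree} $\deg(v)$ is the number of
vertices $w\sim v$. A \emph{path} follows the relation $\nearrow$, whereas a
\emph{walk} follows $\sim$.

A function $\varphi:\Gamma\to[0,\infty)$ is \emph{harmonic} if
$\varphi(v)=\sum_{w:\,v\nearrow w}\varphi(w)$ for all $v$. By iteration,
\begin{equation}\label{eq.harm}
\varphi(v)=\sum_{v=v_0\nearrow v_1\nearrow\dots\nearrow v_k}\varphi(v_k)
\qquad (k\geq 0).
\end{equation}
In particular $\varphi\leq\varphi(\emptyset)$ everywhere. The harmonic functions
with $\varphi(\emptyset)=1$ thus form a compact convex set
$\cM(\Gamma)\subset[0,1]^\Gamma$.

A probability measure on the infinite paths from the root is \emph{central} if
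the probability of starting with a given finite path depends only on the
endpoint $v$ of that path. Calling this probability $\varphi(v)$ identifies the
central measures, in their weak topology, with $\cM(\Gamma)$. The \emph{minimal
boundary} $\partial\Gamma$ is the space of extreme points of $\cM(\Gamma)$, also
known as the ergodic central measures; see \cite{BO16}. We need one standard
property of extreme points.

\begin{lemma}\label{lem.min}
If $\varphi\in\partial\Gamma$ and $\psi\leq\varphi$ is harmonic, then
$\psi=c\varphi$ with $c=\psi(\emptyset)$.
\end{lemma}

\begin{proof}
A harmonic function that vanishes at the root is zero. Applied to $\psi$ or to
$\varphi-\psi$, this settles the cases $c=0$ and $c=1$. Otherwise
$\varphi=c\,\frac{\psi}{c}+(1-c)\,\frac{\varphi-\psi}{1-c}$ is a convex
combination in $\cM(\Gamma)$, so $\psi/c=\varphi$.
\end{proof}

Let $\Delta\subset\Gamma$ be an induced branching subgraph that contains all
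predecessors of its vertices. A central measure $\varphi$ is \emph{supported on}
$\Delta$ if almost every path stays in $\Delta$, that is, if $\varphi=0$ outside
$\Delta$. Restriction and extension by zero identify these measures with
$\cM(\Delta)$, affinely and homeomorphically. Hence
\begin{equation}\label{eq.support}
\text{if all central measures on $\Gamma$ are supported on $\Delta$, then }
\partial\Gamma\cong\partial\Delta .
\end{equation}

\subsection{Pascalization}

\begin{definition}[\cite{VN06}]
The \emph{pascalization} $\cP(\Gamma)$ has on level $n$ the pairs $(n,v)$ with
$v\in\Gamma$, $|v|\leq n$ and $|v|\equiv n \pmod 2$. The successors of $(n,v)$
are the pairs $(n+1,w)$ with $w\sim v$.
\end{definition}

Thus the paths in $\cP(\Gamma)$ that start at $(n,v)$ are the walks on $\Gamma$
that start at $v$, whatever the value of $n$. We regard $\Gamma$ as a subgraph
of $\cP(\Gamma)$ through $v\mapsto(|v|,v)$. This subgraph contains all
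predecessors of its vertices, and
\begin{equation}\label{eq.compl}
\cP(\Gamma)\setminus\Gamma=\{(n+2,v)\ ;\ (n,v)\in\cP(\Gamma)\}.
\end{equation}

\subsection{The Young graph}

The level $\Y_n$ consists of the Young diagrams with $n$ boxes, and the edges
are $\lambda\nearrow\lambda+\Box$. Here $\lambda\pm\Box$ stands for any diagram
obtained from $\lambda$ by adding or removing one box. We write
$\dim\lambda\geq1$ for the number of paths from $\emptyset$ to $\lambda$ in $\Y$.

\begin{theorem}[Thoma \cite{Th64}, see also \cite{BO16}]\label{thm.Thoma}
The space $\partial\Y$ is homeomorphic to
\[
T=\Big\{(\alpha;\beta)\ ;\ \alpha_1\geq\alpha_2\geq\dots\geq0,\ \
\beta_1\geq\beta_2\geq\dots\geq0,\ \ \sum_i(\alpha_i+\beta_i)\leq1\Big\}
\]
with the topology of coordinatewise convergence.
\end{theorem}

\section{The boundary of a pascalized graph}\label{sec.shift}

\begin{proof}[Proof of Theorem \ref{thm.C}]
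The functions that vanish outside $\Gamma$ form a closed convex subset of
$\cM(\cP(\Gamma))$. By the Krein--Milman theorem, it suffices to show that this
subset contains every extreme point $\varphi$.

By \eqref{eq.harm}, $\varphi(n,v)$ is the sum of $\varphi(n+k,v_k)$ over all
walks $v=v_0\sim\dots\sim v_k$ on $\Gamma$. Keeping only the two-step walks that
return to $v$, or only one shortest walk from $v$ to the root, we get
\begin{align}
\varphi(n,v)&\geq\deg(v)\,\varphi(n+2,v), \label{eq.one}\\
\varphi(|v|,v)&\geq\varphi(2|v|,\emptyset). \label{eq.two}
\end{align}
The time shift $\psi(n,v)=\varphi(n+2,v)$ is harmonic on $\cP(\Gamma)$, since
the steps available at $(n,v)$ do not depend on $n$. By \eqref{eq.one} we have
$\psi\leq\varphi$. Lemma \ref{lem.min} therefore gives a constant $c\geq0$ with
\[
\varphi(n+2,v)=c\,\varphi(n,v)\qquad\text{for all }(n,v)\in\cP(\Gamma).
\]
Suppose that $c>0$, and let $v\in\Gamma$. Then $\varphi(|v|,v)\geq c^{|v|}>0$ by
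\eqref{eq.two}. Dividing \eqref{eq.one} at $n=|v|$ by $\varphi(|v|,v)$ yields
$\deg(v)\leq 1/c$. This is impossible for all $v$ at once, because the degrees
are unbounded. So $c=0$, and $\varphi$ vanishes outside $\Gamma$ by
\eqref{eq.compl}.
\end{proof}

\section{The four principal graphs and their boundaries}\label{sec.four}

For each tower, we recall the branching rule and compare the boundary of the
principal graph with $\partial\Y$.

\subsection{The Brauer and partition algebras}

The branching graph of the Brauer algebras is $\cP(\Y)$ \cite{Wen88}. That of
the partition algebras, with the usual intermediate algebras inserted on the odd
levels, is $\cP(\YY)$ \cite{Ma00}. See \cite[Section 1]{VN06} for both
formulations. The graph $\YY$ has vertices
$(\lambda,\varepsilon)\in\Y\times\{0,1\}$ on level $2|\lambda|+\varepsilon$, and
edges
\[
(\lambda,0)\nearrow(\lambda,1),\qquad(\lambda,1)\nearrow(\lambda+\Box,0).
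\]
A function $\varphi$ on $\YY$ is harmonic exactly when
$\varphi(\cdot,0)=\varphi(\cdot,1)$ and this common function is harmonic on
$\Y$. Hence
\begin{equation}\label{eq.double}
\partial\YY\cong\partial\Y .
\end{equation}

\subsection{The rook-Brauer algebras}

The branching graph $\Gamma_B$ of the rook-Brauer algebras has on level $n$ all
Young diagrams with at most $n$ boxes. An edge adds a box, removes a box, or
leaves the diagram unchanged \cite{dMH14}. Its principal graph $\Lambda$
\cite[Section 4.1]{Wa22} has vertices $(\lambda,\varepsilon)\in\Y\times\{0,1\}$
on level $|\lambda|+\varepsilon$, and edges
\[
(\lambda,\varepsilon)\nearrow(\lambda+\Box,\varepsilon),\qquad
(\lambda,0)\nearrow(\lambda,1).
\]
To see that $\Gamma_B=\cP(\Lambda)$, attach to a diagram $\lambda$ on level $n$
the parity $\varepsilon$ of $n-|\lambda|$. Adding or removing a box preserves
$\varepsilon$, and leaving $\lambda$ unchanged flips it. These are exactly the
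steps of a walk on $\Lambda$.

The next argument is a path-counting form of that of
\cite[Proposition 4.9]{Wa22}.

\begin{proposition}\label{prop.Lambda}
Every central measure on $\Lambda$ is supported on $\Y\times\{0\}$. Hence
$\partial\Lambda\cong\partial\Y$.
\end{proposition}

\begin{proof}
Let $\varphi\in\cM(\Lambda)$. For $\lambda\in\Y_n$ there are $(n+1)\dim\lambda$
paths from the root to $(\lambda,1)$, because $\varepsilon$ may change at any of
the $n+1$ steps. Applying \eqref{eq.harm} at the root and then at
$(\emptyset,1)$, we obtain
\[
\frac1{n+1}\ \geq\ \sum_{\lambda\in\Y_n}\dim\lambda\cdot\varphi(\lambda,1)
\ =\ \varphi(\emptyset,1)\qquad\text{for all }n\geq 0.
\]
So $\varphi(\emptyset,1)=0$, and the equality shows that $\varphi(\lambda,1)=0$
for every $\lambda$. Since $\varepsilon$ never decreases along an edge,
\eqref{eq.support} applies.
\end{proof}

\subsection{The coupled Young graph}

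Wahl's \emph{coupled Young graph} $\Theta$ has vertices
$(\lambda,\mu)\in\Y\times\Y$ on level $2|\lambda|+|\mu|$, and edges
\[
(\lambda,\mu)\nearrow(\lambda,\mu+\Box),\qquad
(\lambda,\mu)\nearrow(\lambda+\Box,\mu-\Box).
\]
Orellana's branching rule for $\cX=\cH$ \cite{Or05} starts at
$(\emptyset,\emptyset)$ and allows exactly these two moves and their inverses.
In other words, the branching graph is $\cP(\Theta)$, as noted in
\cite[Section 5]{Wa22}.

\begin{proposition}\label{prop.Theta}
Every central measure on $\Theta$ is supported on $\{\emptyset\}\times\Y$. Hence
$\partial\Theta\cong\partial\Y$.
\end{proposition}

\begin{proof}
Draw a random path in $\Theta$ according to $\varphi\in\cM(\Theta)$. Its second
coordinate is a random walk on $\Y$, that is, a random path in $\cP(\Y)$.

A given $n$-step walk from $\emptyset$ to $\mu$ removes a box $k=(n-|\mu|)/2$
times. Its lifts to $\Theta$ correspond to the $k$-step paths from $\emptyset$
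in $\Y$, since the first coordinate gains an arbitrary box at each removal and
is otherwise constant. The probability of the given walk is therefore
\[
f(n,\mu)=\sum_{\lambda\in\Y_k}\dim\lambda\cdot\varphi(\lambda,\mu).
\]
This depends only on $(n,\mu)$, so the law of the second coordinate is a central
measure on $\cP(\Y)$. The degrees of $\Y$ are unbounded, as a box can be added
to the staircase $\rho_m=(m,m-1,\dots,1)$ in $m+1$ ways. By Theorem \ref{thm.C},
$f(n,\mu)=0$ whenever $k\geq1$. Thus $\varphi(\lambda,\mu)=0$ whenever
$\lambda\neq\emptyset$. Since $\lambda$ never shrinks along an edge,
\eqref{eq.support} applies.
\end{proof}

\subsection{The main theorems and the classification of traces}

\begin{proof}[Proof of Theorem \ref{thm.A}]
The principal graphs for $\cX=\cS,\cO,\cB,\cH$ are $\YY,\Y,\Lambda,\Theta$. By
\eqref{eq.double} and Propositions \ref{prop.Lambda} and \ref{prop.Theta}, their
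minimal boundaries are all homeomorphic to $\partial\Y$, and hence to $T$ by
Theorem \ref{thm.Thoma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
The vertices $(\rho_m,1)\in\YY$, $\rho_m\in\Y$, $(\rho_m,0)\in\Lambda$ and
$(\emptyset,\rho_m)\in\Theta$ have degree at least $m+1$. So Theorem \ref{thm.C}
applies to each of the four principal graphs $\Gamma$. By \eqref{eq.support} and
Theorem \ref{thm.A}, $\partial\cP(\Gamma)\cong\partial\Gamma\cong T$.
\end{proof}

To translate this into a statement on traces, recall the standard dictionary,
see \cite{BO16}. If a tower $(A_n)_{n\geq0}$ has branching graph $\Gamma$, then
the tracial states on its inductive limit are affinely homeomorphic to
$\cM(\Gamma)$ through
\[
\tau|_{A_n}=\sum_{v\in\Gamma_n}\varphi(v)\chi_v,
\]
where $\chi_v$ is the character of the simple module $v$. Recall also that
sending every diagram other than a permutation to zero defines surjective
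homomorphisms $q:A_{(\cX,\delta)}(k)\to\C[S_k]$ that are compatible with the
inclusions.

\begin{corollary}
For $\cX=\cS,\cO,\cB,\cH$, the tracial states on the inductive limit
$A_{(\cX,\delta)}(\infty)$ are exactly the pullbacks under $q$ of the tracial
states on $\C[S_\infty]$. The extremal ones form a space homeomorphic to $T$.
\end{corollary}

\begin{proof}
We have shown that on the level of $A_{(\cX,\delta)}(k)$, all central measures
vanish outside one fixed set of $|\Y_k|$ vertices. The pullback of the regular
trace of $\C[S_\infty]$ gives positive weight to each of the $|\Y_k|$ simple
modules that factor through $q$. These modules must therefore make up that set,
so every tracial state factors through $q$. Conversely, pullbacks of tracial
states are tracial states. The last assertion is Theorem \ref{thm.B}.
\end{proof}

\appendix

\section{Principal graphs of bounded degree}\label{app}

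Wahl suggested that pascalization adds no central measures in the rook-Brauer
case because the Young graph is highly connected \cite[Remark 4.3]{Wa22}.
Theorem \ref{thm.C} and the following converse show that unbounded degree is the
exact condition. The proof is the usual construction of a positive eigenfunction
from Green functions, see e.g.\ \cite{Wo00}.

\begin{proposition}
If the degrees of $\Gamma$ are bounded, then some $\varphi\in\cM(\cP(\Gamma))$
is strictly positive everywhere. In particular, it is not supported on $\Gamma$.
\end{proposition}

\begin{proof}
Let $D$ bound the degrees and put $\theta=D+1$. Let $w_n(v,y)\leq D^n$ be the
number of $n$-step walks from $v$ to $y$. Then
$g_y(v)=\sum_{n\geq0}\theta^{-n}w_n(v,y)$ is finite and positive, and
\[
\sum_{u\sim v}g_y(u)\leq\theta\,g_y(v),\qquad\text{with equality if }v\neq y.
\]
It follows that $h_y=g_y/g_y(\emptyset)$ satisfies
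$\theta^{-|v|}\leq h_y(v)\leq\theta^{|v|}$ for all $v$. Along some sequence with
$|y|\to\infty$, the functions $h_y$ thus converge pointwise to a function $h>0$.
It satisfies $h(\emptyset)=1$ and $\sum_{u\sim v}h(u)=\theta h(v)$ for all $v$.
Now take $\varphi(n,v)=\theta^{-n}h(v)$.
\end{proof}

\end{document}
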